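\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\,d\mathrm{vol}}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\He}{H}
\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\FK}{K}
\DeclareMathOperator{\AK}{AK}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\NB}{N_{\mathrm{BS}}}
\newcommand{\NK}{N_{\mathrm{K}}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\large\bfseries #1}\par\nopagebreak\medskip}
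\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\pf}[1]{\par\smallskip\noindent\textit{#1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bfseries Sharp bounds for helicity and curl\\[4pt] in hyperbolic 3-space}

\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

DeTurck and Gluck (2013) showed that on a compact domain in hyperbolic 3-space $H^3$, the helicity of a vector field is at most $\sinh R$ times its energy, where $R$ is the radius of a ball with the volume of the domain. They deduced the lower bound $1/\sinh R$ for the eigenvalues of curl. For divergence-free fields tangent to the boundary, the sharp curl--Sobolev inequality of Wang and Zhang (2026) reduces the rate of growth from $e^R$ to $e^{2R/3}$.

We show that the true rate is linear. As $R\to\infty$, the best constant is $\frac2\pi(R-\kappa)+o(1)$ for arbitrary fields, and $\frac1\pi(R-\kappa)+o(1)$ for divergence-free fields tangent to the boundary. Here $\kappa$ is the best constant in a logarithmic Sobolev inequality for gradient fields in the plane, and lies between $0.25$ and $0.94$. For the second class of fields we also prove the explicit bound $R/\pi+1/2$, which is within $0.82$ of the best constant for every $R$.

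The sections are as follows.
\begin{enumerate}\itemsep0pt
\item Bounds for helicity and curl in $H^3$.
\item Proof scheme.
\item Some formulas in the upper half-space.
\item Proof of the explicit bounds.
\item Harmonic fields and the constant $\kappa$.
\item The energy of harmonic and nearly harmonic fields.
\item Proof of the asymptotic upper bounds.
\item Proof of the asymptotic lower bounds.
\end{enumerate}

\sect{1. Bounds for helicity and curl in $H^3$.}

Let $\Omega\subset H^3$ be a compact domain with smooth boundary. Let $\VF(\Omega)$ be the space of smooth vector fields on $\Omega$, and $\FK(\Omega)$ the subspace of \emph{fluid knots}, those which are divergence-free and tangent to $\partial\Omega$. We write $|\vv|$ for the pointwise norm and $\|\vv\|$ for the $L^2$ norm. The Biot--Savart operator of DeTurck and Gluck, and the helicity, are
$$\BS(\vv)(P)=\int_\Omega \nabla_P\,\ph\times \Pi\,\vv(P')\dv(P'),\qquad \He(\vv)=\int_\Omega\BS(\vv)\cdot\vv\dv .$$
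Here $\ph=1/(4\pi\sinh\operatorname{dist}(P,P'))$, and $\Pi$ is parallel transport from $P'$ to $P$.

A ball of radius $R$ has volume $V(R)=\pi(\sinh 2R-2R)$. Taking suprema over all $\Omega$ of volume at most $V(R)$, put
$$\NB(R)=\sup_{\Omega}\ \sup_{0\ne\vv\in\VF(\Omega)}\frac{|\He(\vv)|}{\|\vv\|^2},\qquad
\NK(R)=\sup_{\Omega}\ \sup_{0\ne\vv\in\FK(\Omega)}\frac{|\He(\vv)|}{\|\vv\|^2}.$$
Since $\BS$ is self-adjoint, $\NB(R)$ is also the best bound for its operator norm on $\VF(\Omega)$.

The number $\NK(R)$ governs the curl operator. Let $\AK(\Omega)$ be the space of \emph{Amp\`erian knots}: fluid knots whose curl is a fluid knot, and which have no circulation around loops in $\partial\Omega$ that bound outside $\Omega$. By Corollary 11.6 of DeTurck and Gluck (2013), the inverse of $\curl\colon\AK(\Omega)\to\FK(\Omega)$ is $\BS$ followed by orthogonal projection to $\FK(\Omega)$. So $\NK(R)$ is the best constant in $\|\vv\|\le N\|\curl\vv\|$ on $\AK(\Omega)$.

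Helicity goes back to Woltjer (1958) and Moffatt (1969). The problem of maximizing it for given energy and volume was studied in $\R^3$ by Cantarella, DeTurck, Gluck and Teytel (2000a); see Gerner (2025) for recent work. There the dependence on volume is fixed by scaling. In $H^3$ there is no scaling, and no bound independent of volume, because $0$ is in the spectrum of the Laplacian on 1-forms (Donnelly, 1981). Theorems 9.2 and 11.8 of DeTurck and Gluck say that
$$\NK(R)\le\NB(R)\le\sinh R .$$

Freedman and He (1991) bounded helicity by the conformally invariant $L^{3/2}$ norm. Wang and Zhang (2026) found the sharp form $|\He(\vv)|\le(16\pi^2)^{-1/3}\|\vv\|_{L^{3/2}}^2$ for divergence-free fields on $\R^3$ and $S^3$. With conformal invariance and H\"older's inequality, this gives the best earlier bound that we know,
$$\NK(R)\le\bigl(V(R)/16\pi^2\bigr)^{1/3}.\eqno(1.1)$$

\begin{stm}{Theorem 1.2}{\upshape\scshape Explicit bounds.} For every $R>0$,
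$$\NB(R)\le\frac{2\sqrt2}{\pi}\,R\qquad\text{and}\qquad \frac{R-1}{\pi}<\NK(R)\le\frac R\pi+\frac12 .$$
\end{stm}

The first bound is smaller than $\sinh R$ for all $R$, and the last is smaller than (1.1) for all $R\ge3$.

To describe the best constants, let $g$ be a function or vector field in $W^{1,2}\cap L^{3/2}(\R^2)$ with $\int|g|^2=1$. Let $\hat g$ be its unitary Fourier transform, so that $-\Delta$ corresponds to $|\xi|^2$. With $\gamma$ denoting Euler's constant, put
$$\cE(g)=\int|\hat g|^2\log|\xi|\,d\xi,\qquad \cF(g)=\cE(g)-\int|g|^2\log|g|\,dx+\gamma-\tfrac12\log4\pi .$$
The sharp logarithmic Sobolev inequality of Beckner (1995), which is the derivative at order zero of the sharp Sobolev inequality of Lieb (1983), says that $\cF(g)\ge0$ for scalar $g$. We define
$$\kappa=\inf\Bigl\{\cF(\nabla f)\ :\ f\in C_c^\infty(\R^2,\R),\ \int|\nabla f|^2=1\Bigr\}.$$

\begin{stm}{Theorem 1.3}{\upshape\scshape The best constants.} As $R\to\infty$,
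$$\NB(R)=\frac2\pi\,(R-\kappa)+o(1)\qquad\text{and}\qquad \NK(R)=\frac1\pi\,(R-\kappa)+o(1).$$
Moreover $\frac14<\kappa\le\frac{11}6-\frac12\log6<0.94$.
\end{stm}

\begin{stm}{Corollary 1.4} Let $\Omega$ have volume $V(R)$, and let $\lambda$ be an eigenvalue of curl on $\AK(\Omega)$. Then $|\lambda|\ge\pi/(R+\pi/2)$. If $R$ exceeds an absolute constant $R_0$, then
$$\|\BS(\vv)\|\le\frac{2R}\pi\|\vv\|\ \text{ on }\VF(\Omega),\qquad |\He(\vv)|\le\frac R\pi\|\vv\|^2\ \text{ on }\FK(\Omega),\qquad |\lambda|\ge\frac\pi R ,$$
and none of the three coefficients can be improved.
\end{stm}

\noindent\textbf{Remarks.}
\begin{itemize}\itemsep0pt
\item We do not know $\kappa$ in closed form, and we have not estimated $R_0$. By (1.1), the inequality $\NK(R)\le R/\pi$ also holds for $R\le0.9$. We have not proved it for $0.9<R<R_0$.
\item The results concern $H^3$ only. In $\R^3$ and $S^3$ the earlier bounds already have the right order of magnitude.
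\end{itemize}

\sect{2. Proof scheme.}

The following picture guides the proofs. In the upper half-space, with height $e^t$, regard the horizontal part of a vector potential as a complex number. Curl acts on it as $i\,d/dt$, up to terms which fade near the ideal boundary. Along a vertical line the potential traces a plane curve. Helicity is twice the area swept out, and energy is the integral of the squared speed. A domain of volume $V(R)$ should leave the curve a time of about $R$. The best curve is then a half circle for fluid knots and a quarter circle for general fields, which gives $R/\pi$ and $2R/\pi$. Integration along vertical lines is also how Pansu (2008) studies $L^p$ cohomology, where $p=2$ is the critical exponent for 1-forms on $H^3$.

The difficulty is that volume does not bound the length of any vertical segment. In section 4 we get around this by replacing $d/dt$ with an operator that obeys a maximum principle, and applying Kato's inequality and symmetrization.

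For Theorem 1.3, the time available is measured by the energy which a harmonic field with normalized boundary values can have in $\Omega$. In section 6 we show that this is at most $R-\kappa+o(1)$, and that the same is true when a weak current flows along the field in $\Omega$. Section 7 converts this into a bound on helicity, and section 8 builds the half and quarter circles.

\sect{3. Some formulas in the upper half-space.}

Write $H^3=\{(x,y):x\in\R^2,\ y=e^t>0\}$. The frame $\e_1=y\partial_1$, $\e_2=y\partial_2$, $\e_3=\dt$ is orthonormal, and $d\mathrm{vol}=y^{-2}dx\,dt$. We define the \emph{components} of a vector field by $\vv=y\sum v_j\e_j$. They are the coefficients of $dx_1,dx_2,dy$ in the dual 1-form.

For functions of $(x,t)$ we use the inner product $\ip{f_1}{f_2}=\int f_1\bar f_2\,dx\,dt$ and its norm, so that $\|\vv\|^2=\sum\|v_j\|^2$. A subscript $E$ restricts a norm to the set $E$. For functions of $x$ alone, the norm is that of $L^2(\R^2)$.

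Let $u=y\sqrt{-\Delta_x}$. After Fourier transformation in $x$ this is multiplication by $y|\xi|$, and $\dt u=u(\dt+1)$. With $\Delta$ the Laplacian of $H^3$, put
$$L=-\dt^2+u^2=y^{-1}(-\Delta-1)\,y,\qquad Q(w)=\|\dt w\|^2+\|uw\|^2 .$$
For a vector field, $Q$ denotes the sum over its three components.

Since $\ph$ is the fundamental solution of $-\Delta-1$, the operator $G$ with kernel $k=\ph/(yy')$ inverts $L$. For fixed $\xi\ne0$ its kernel is $I_0(u_<)K_0(u_>)$, where $I_n,K_n$ are the modified Bessel functions and $u_<,u_>$ are the smaller and larger of $y|\xi|$ and $y'|\xi|$. Thus $Gf$ is the unique bounded solution of the ordinary differential equation $Lw=f$. Likewise $(L+1)^{-1}$ has kernel $I_1(u_<)K_1(u_>)$.

Our data will have compact support in $t$, and outside it the solutions are given by Bessel functions. Integrations by parts in $t$ are carried out for fixed $\xi$ and then integrated in $\xi$. For instance, if $w$ decays rapidly as $t\to+\infty$ and $\dt w\to w_-$ as $t\to-\infty$, then
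$$\re\ip{-\dt w}{Lw}=\|uw\|^2-\tfrac12\|w_-\|^2.\eqno(3.1)$$
For $w=Gf$ we have $w_-=0$.

\begin{stm}{Lemma 3.2} Let $E$ have volume at most $V(R)$. If $w$ lies in $W^{1,2}$ of every slab $\{|t|<n\}$, then $\|w\|_E\le\frac{2R}\pi Q(w)^{1/2}$. If $f\in L^2$ has compact support in $E$, then $Q(Gf)^{1/2}\le\frac{2R}\pi\|f\|$.
\end{stm}

\pf{Proof} Suppose $Q(w)<\infty$. Hardy's inequality gives $\int_{|t|>1}t^{-2}|w|^2\,dx\,dt<\infty$. So we can cut off in $t$, and then in $x$, and assume that $w\in C_c^\infty$. Let $W^*(r)$ be the symmetric decreasing rearrangement of $W=y|w|$, and let $m=\sqrt{4\pi}\,W^*\sinh r$. Rearrangement in $H^3$ does not increase the Dirichlet integral (see Baernstein, 2019), so
$$Q(w)\ge\int(|\nabla W|^2-W^2)\dv\ge\int_0^\infty m'^2\,dr\ge\Bigl(\frac\pi{2R}\Bigr)^2\int_0^Rm^2\,dr\ge\Bigl(\frac\pi{2R}\Bigr)^2\|w\|_E^2 ,$$
where we used $m(0)=0$. The second claim follows from $Q(Gf)=\ip f{Gf}\le\|f\|\,\|Gf\|_E$.\done

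We use the poloidal--toroidal splitting familiar from Chandrasekhar and Kendall (1957). Let $D=\partial_1+i\partial_2$ and $\bar D=\partial_1-i\partial_2$. The operator $\cR=D/\sqrt{-\Delta_x}$ is unitary and commutes with $\dt$, $u$ and $G$. Write
$$z=v_1+iv_2=\cR(p+iq)$$
with $p,q$ real, and abbreviate this to $\vv\sim(p,q,v_3)$. The horizontal and vertical components of $\curl\vv$ are $i\dt z-iyDv_3$ and $y\im\bar Dz$. In these terms
$$\curl\vv\sim(-\dt q,\ \dt p-uv_3,\ -uq),\qquad \dvg\vv=y\bigl((\dt-1)v_3-up\bigr).\eqno(3.3)$$
Put $T=-\dt G$, so that $T^*=G\dt$.

\begin{stm}{Proposition 3.4} For a compactly supported $L^2$ field $\vv\sim(p,q,v_3)$,
$$\BS(\vv)\sim(Tq,\ T^*p-Guv_3,\ -uGq).$$
\end{stm}

\pf{Proof} The field on the right has vertical component $y\im\bar DGz$ and horizontal component
$$\tfrac i2(T^*-T)z+\tfrac i2(T^*+T)D\bar D^{-1}\bar z-iGyDv_3 .$$
Let $\zeta=x-x'$, regarded as a complex number, and $\rho=|\zeta|$. Since $k$ is homogeneous of degree $-2$ in $(\rho,y,y')$, the kernel of $T+T^*$ is $-k_t-k_{t'}=2k+\rho k_\rho=\bar D(\zeta k)$. Hence $(T^*+T)D\bar D^{-1}$ has kernel $\zeta Dk$.

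Rotate coordinates so that $\zeta>0$. Components $v_j'$ at $P'$ then contribute to the three components at $P$ the amounts
$$\frac1{yy'}\bigl(-\ph_tv_2',\ \ -\ph_{t'}v_1'-y'\ph_\rho v_3',\ \ y\ph_\rho v_2'\bigr)\,dx'dt' .$$
Now $\e_2$ is parallel along the geodesic from $P'$ to $P$, and
$$\nabla_P\,\ph=y\ph_\rho\e_1+\ph_t\e_3=\Pi(y'\ph_\rho\e_1-\ph_{t'}\e_3).$$
So the triple in parentheses lists the coefficients of $\nabla_P\,\ph\times\Pi\sum v_j'\e_j$ in our frame, as the definition of $\BS$ requires.\done

By (3.1), $\re\ip{Tz}z=\|uGz\|^2$ and $\ip{Tq}p+\ip{Tp}q=2\ip{uGp}{uGq}$. Therefore
$$\He(\vv)=2\ip{Tq}p-2\ip{uGq}{v_3}=\im\ip{Tz}z+2\ip{uGq}{uGp-v_3}.\eqno(3.5)$$

\sect{4. Proof of the explicit bounds.}

\pf{Proof of the bound for $\NB$ in Theorem 1.2} Let $w=Gz$. We have $2|\ip{uGq}{uGp}|\le\|uw\|^2=\re\ip{Tz}z$. So (3.5) and Lemma 3.2 give
\begin{align*}
|\He(\vv)|&\le\sqrt2\,|\ip{Tz}z|+2\|uw\|\,\|v_3\|\le\sqrt2\,\|\dt w\|\,\|z\|+2\|uw\|\,\|v_3\|\\
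&\le\frac{2R}\pi\|z\|\bigl(2\|z\|^2+4\|v_3\|^2\bigr)^{1/2}\le\frac{2\sqrt2R}\pi\|\vv\|^2.\tag*{$\square$}
\end{align*}

For fluid knots we use the operator
$$\cM=\tfrac12L-\dt=-\tfrac12\,y^{-2}\Delta\,y^2,\qquad\text{with inverse}\qquad \cM^{-1}=2y^{-1}(L+1)^{-1}y .$$
Let $f\in L^2$ have compact support, and let $X=\cM^{-1}f$. For fixed $\xi$, $X$ is a multiple of $I_1(u)/u$ near $t=-\infty$, so it is bounded and $\dt X\to0$ there. From (3.1) and the relation $L(1+\frac12\dt)=\dt\cM$ we get
$$\|f\|^2=\tfrac14\|LX\|^2+Q(X),\qquad T^*f=X+\tfrac12\dt X.\eqno(4.1)$$

\begin{stm}{Lemma 4.2} Let $z$ be smooth, with compact support $E$ of volume at most $V(R)$, and let $X=\cM^{-1}z$. Then for $\eps\ge0$,
$$|\im\ip zX|+\eps\re\ip zX\le\frac R\pi\bigl(\eps+\sqrt{1+\eps^2}\bigr)\|z\|^2 .$$
\end{stm}

\pf{Proof} Write $z\bar X/|X|=z_1+iz_2$ with $z_1,z_2$ real, both being zero where $X=0$. The function $U=y^2X$ is the Green potential of $2y^2z$, and tends to zero at infinity. Kato's inequality (1972) gives $-\Delta|U|\le2y^2z_1$. By the maximum principle, $|X|\le\cM^{-1}z_1$. Lemma 3.2 and (4.1), applied to $f=z_1$, now give $\|X\|_E\le\frac{2R}\pi\|z_1\|$.

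So the left side is at most $\frac R\pi(2\|z_1\|\|z_2\|+2\eps\|z_1\|^2)$. The quadratic form in parentheses has largest eigenvalue $\eps+\sqrt{1+\eps^2}$.\done

\pf{Proof of the upper bound for $\NK$ in Theorem 1.2} A fluid knot, extended by zero, is weakly divergence-free. By mollifying its flux 2-form, we may assume that it is smooth, at the cost of an arbitrarily small increase in volume.

We first rewrite the last term of (3.5). Put $F=uGq$ and $b=(L+1)^{-1}v_3$. We have
$$uLu^{-1}=L-1+2\dt,\qquad (L-1+2\dt)(\dt+1)=(\dt-1)(L+1),$$
and $up=(\dt-1)v_3$ by (3.3). So $u^{-1}(\dt+1)b$ solves $Lw=p$. It is bounded for each $\xi$, and hence $uGp=(\dt+1)b$. It follows that
$$2\ip F{uGp}=\ip{2(1-\dt)F}b=\ip{(L+1)F-uq}b=\ip{F-(L+1)^{-1}uq}{v_3}.$$
With $X=\cM^{-1}z$ we have $\|(L+1)^{-1}uq\|\le\|(L+1)^{-1}uz\|=\frac12\|uX\|$. Thus
$$|\He(\vv)|\le|\im\ip{Tz}z|+\bigl(\|F\|+\tfrac12\|uX\|\bigr)\|v_3\|.\eqno(4.3)$$

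Next, (4.1) gives
$$\ip{Tz}z=\ip zX+\tfrac14\ip{LX}{\dt X}-\tfrac12\|\dt X\|^2 .$$
The middle term has real part $-\frac14\|uX\|^2$. Its modulus is at most $\frac14(\frac14\|LX\|^2+\|\dt X\|^2)=\frac14(\|z\|^2-\|uX\|^2)$. Therefore
$$\|F\|^2\le\re\ip{Tz}z\le\re\ip zX,\qquad |\im\ip{Tz}z|\le|\im\ip zX|+\tfrac14\|z\|^2-\tfrac14\|uX\|^2 .$$
Let $N=R/\pi+1/2$ and $\eps=1/(4N-1)$. The last term of (4.3) is at most
$$N\|v_3\|^2+\frac1{4N}\bigl(\|F\|+\tfrac12\|uX\|\bigr)^2\le N\|v_3\|^2+\eps\|F\|^2+\tfrac14\|uX\|^2 .$$
Add these estimates and apply Lemma 4.2. Since $\eps+\sqrt{1+\eps^2}\le1/(1-\eps)=1+\pi/(4R)$, we obtain $|\He(\vv)|\le N\|z\|^2+N\|v_3\|^2$.\done

\noindent\textbf{Example.} The lower bound in Theorem 1.2 comes from the hyperbolic version of the spheromak field; compare Cantarella, DeTurck, Gluck and Teytel (2000b). The function $m(r)=\coth r\sin\lambda r-\lambda\cos\lambda r$ satisfies $-m''+2m/\sinh^2r=\lambda^2m$. In polar coordinates $(r,\alpha,\beta)$, with $\alpha$ the colatitude, the field $\mathbf w$ dual to $m(r)\sin^2\alpha\,d\beta$ is smooth and satisfies $\curl\curl\mathbf w=\lambda^2\mathbf w$. So $\vv=\curl\mathbf w+\lambda\mathbf w$ has $\curl\vv=\lambda\vv$, and it is tangent to the sphere $r=R$ when $m(R)=0$.

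Choose $\lambda>0$ with $\lambda R=\pi+\arctan(\lambda\tanh R)$. Then $m(R)=0$ and $\lambda R<\pi+\lambda$. On the ball, $\BS(\vv)-\vv/\lambda$ is a gradient, so $\He(\vv)/\|\vv\|^2=1/\lambda>(R-1)/\pi$. This completes the proof of Theorem 1.2.

\sect{5. Harmonic fields and the constant $\kappa$.}

We identify plane vector fields with complex functions. The $L^2$ gradient fields on $\R^2$ are then the functions $g=\cR g_0$ with $g_0$ real. Define a vector field on $H^3$ by
$$Jg\sim\bigl(uK_1(u)\,g_0,\ 0,\ -uK_0(u)\,g_0\bigr).$$
Since $\dt K_0=-uK_1$ and $\dt(uK_1)=-u^2K_0$, this field has zero curl and divergence. Its horizontal and vertical components are the convolutions $P_y*g$ and $S_y*g$, the second formed with the dot product, where
$$P_y(x)=\frac{y^2}{\pi(y^2+|x|^2)^2},\qquad S_y(x)=\frac{-y\,x}{\pi(y^2+|x|^2)^2}.$$
If $g=\nabla f$ with $f$ smooth on the sphere at infinity, then $Jg$ is the gradient of the harmonic extension $P_y*f$.

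From the kernels we see that $|Jg|\le C\|g\|$, and then by density that $Jg\to0$ at infinity. From $\int_0^\infty uK_0^2\,du=\frac12$ and the decay of the Bessel functions,
$$\|(Jg)_3\|^2=\tfrac12\|g\|^2,\qquad Q(Jg)\le C\|g\|^2.\eqno(5.1)$$
On compactly supported fields, the adjoint of $J$ is
$$J^*\vv=\cR\int(uK_1p-uK_0v_3)\,dt=\text{the gradient part of }\int(P_y*z-S_y*v_3)\,dt.\eqno(5.2)$$

Call $g$ \emph{admissible} if it is a gradient field in $W^{1,2}\cap L^{3/2}$ with $\|g\|=1$. The functional $\cF$ is continuous in the norm of $W^{1,2}\cap L^{3/2}$. An admissible $g$ is $\nabla f$ with $f\in L^6$, and cutting off and smoothing $f$ approximates $g$ in that norm. Hence $\cF(g)\ge\kappa$ for all admissible $g$.

For a vector field $\A$ and $c>0$, put
$$\Xi(\A,c)=\int(|\A|^2-c^2)_+\dv,\qquad\text{and let}\qquad c_0=\tfrac12\log(\pi e).$$

\begin{stm}{Lemma 5.3} If $g$ is admissible, then $\Xi(Jg,c)+\log c\to-\cF(g)-c_0$ as $c\to0$.
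\end{stm}

\pf{Proof} Let $\Psi$ be the triple of components of $Jg$, so that $\Xi=\int(|\Psi|^2-c^2e^{-2t})_+\,dx\,dt$. We split the integral at $t=-M$ and put $u_M=e^{-M}|\xi|$. Since $\dt(uK_0K_1)=-u^2(K_0^2+K_1^2)$, the upper part tends, as $c\to0$, to
$$\int u_MK_0(u_M)K_1(u_M)\,|\hat g|^2\,d\xi=M+\log2-\gamma-\cE(g)+o(1)\qquad(M\to\infty).\eqno(5.4)$$
We have $\|\Psi(\cdot,t)-(g,0)\|\le Cy^{1/2}\|g\|_{W^{1,2}}$. So in the lower part we may replace $|\Psi|$ by $|g|$, with an error $O(e^{-M/2})$ uniform in $c$. With $c'=ce^M$, that part becomes
$$\int\Bigl(|g|^2\log_+\frac{|g|}{c'}-\tfrac12(|g|^2-c'^2)_+\Bigr)dx=-\log c-M+\int|g|^2\log|g|\,dx-\tfrac12+o(1)$$
as $c\to0$. Add the two parts and let $M\to\infty$.\done

\begin{stm}{Proposition 5.5} $\frac14<\kappa\le\frac{11}6-\frac12\log6$.
\end{stm}

\pf{Proof} For the upper bound, let $g$ be the normalized gradient of $(1+|x|^2)^{-1}$. Then $|g|^2=6|x|^2/(\pi(1+|x|^2)^4)$, which gives $\int|g|^2\log|g|=\frac12\log(6/\pi)-\frac53$. Also $|\hat g|$ is a multiple of $|\xi|K_0(|\xi|)$, and $\int_0^\infty r^{3+s}K_0(r)^2dr=2^{1+s}\Gamma(2+\frac s2)^4/\Gamma(4+s)$. The logarithmic derivative at $s=0$ is $\cE(g)=\log2-\gamma+\frac16$. So $\cF(g)=\frac{11}6-\frac12\log6$.

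For the lower bound, let $g=\nabla f$ have norm 1, with $f$ smooth on the sphere at infinity. By Lemma 5.3, $\cF(\nabla f)$ is unchanged when $f$ is composed with a rotation of that sphere. We use this to balance $g$, in the spirit of Hersch (1970). The complex number $\int|g|g\,dx$ depends continuously on the rotation, and is multiplied by $e^{\pm i\alpha}$ when $\R^2$ is turned through the angle $\alpha$. The loop $0\le\alpha\le4\pi$ is contractible in $SO(3)$, so this number vanishes for some rotation. We may therefore assume that $\int|g|g\,dx=0$.

Put $F_\alpha=2(\re\,e^{-i\alpha}g)_+$ and $m(\alpha)=\|F_\alpha\|^2$, and let brackets denote the average over $\alpha$. Then $[m]=1$. Since $[4\cos_+^2\alpha\,\log(4\cos_+^2\alpha)]=1$,
$$\Bigl[\int F_\alpha^2\log F_\alpha\Bigr]=\int|g|^2\log|g|+\tfrac12 .$$
The functions $F_\alpha$ and $F_{\alpha+\pi}$ are nonnegative with product zero. So $\int F_\alpha(-\Delta_x)^sF_{\alpha+\pi}$ is at most $0$ for $0<s<1$, and is $0$ for $s=0$. Differentiating at $s=0$ gives $\cE(F_\alpha)+\cE(F_{\alpha+\pi})\le\cE(2\re\,e^{-i\alpha}g)$, and hence $[\cE(F_\alpha)]\le\cE(g)$.

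Apply Beckner's inequality to $F_\alpha/\|F_\alpha\|$, multiply by $m(\alpha)$, and average. With Jensen's inequality, this gives
$$\cF(g)\ge\tfrac12-\tfrac12[m\log m]\ge\tfrac12-\tfrac12\log[m^2].$$
Now $m$ is the convolution of $4\cos_+^2$ with a probability measure whose Fourier coefficients of order $\pm1$ vanish. The function $4\cos_+^2$ has mean square $3$, and its coefficients of order $\pm1$ are $8/(3\pi)$. So $[m^2]\le3-128/(9\pi^2)<e^{1/2}$, and $\kappa>\frac14$.\done

\sect{6. The energy of harmonic and nearly harmonic fields.}

Let $\A$ be a continuous, divergence-free field in $W^{1,2}_{\rm loc}$ which tends to zero at infinity. Put
$$\B=\curl\A,\quad a=\A\cdot\e_3,\quad \mathbf d=\nabla|\A|-|\A|\e_3,\quad \sigma=\frac{\A\cdot\nabla|\A|}{|\A|},\quad \mu=|a|+|\mathbf d| .$$
Then $|\sigma|\le\mu$ and $\int a^2\dv=\|A_3\|^2$. Since $\mathbf d=y\nabla(|\A|/y)$, we also have $\int|\mathbf d|^2\dv\le Q(\A)$.

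The following identity comes from pairing Maxwell's stress tensor with $\e_3$.

\begin{stm}{Lemma 6.1} For $c>0$,
$$\Xi(\A,c)=2\int_{|\A|>c}\Bigl(\bigl(a^2+\B\times\A\cdot\e_3\bigr)\log\frac{|\A|}c+a\sigma\Bigr)\dv .$$
\end{stm}

\pf{Proof} We have $\nabla_\A\e_3=a\e_3-\A$, $\dvg\e_3=-2$, and $\nabla_\A\A=\frac12\nabla|\A|^2+\B\times\A$. Hence
$$\dvg\bigl(a\A-\tfrac12|\A|^2\e_3\bigr)=a^2+\B\times\A\cdot\e_3 .$$
Multiply by the compactly supported function $\log_+(|\A|/c)$ and integrate by parts. The left side becomes $-\int_{|\A|>c}a\sigma\dv+\frac14\int\dt(|\A|^2-c^2)_+\dv$, and the last integral equals $2\,\Xi(\A,c)$.\done

In the rest of this section we write $V=V(R)$ and fix the level $c=(2V)^{-1/2}$. Since $V\le\frac\pi2e^{2R}$,
$$c^2V-\log c-c_0\le R.\eqno(6.2)$$
Let $\Lambda(R)$ be the supremum of $\|Jg\|_E^2$ over gradient fields $g$ of norm 1 and bounded sets $E$ of volume at most $V$.

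\begin{stm}{Proposition 6.3} $\Lambda(R)\le R-\kappa+o(1)$ as $R\to\infty$.
\end{stm}

\pf{Proof} For given $E$, the pointwise bound on $Jg$ shows that $1_EJ$ is Hilbert--Schmidt. So $\|Jg\|_E^2$ attains its maximum $\ell$ at some unit $g$. We may assume $\ell\ge R/2$. Put $\A=Jg$ and $\vv=1_E\A/\ell$. Then $g=J^*\vv$ and $\|\vv\|^2=1/\ell$. By (5.2), $g$ is admissible, because projection to gradients is bounded on $W^{1,2}$ and on $L^{3/2}$.

We claim that
$$\int|a|^{3/2}\dv\le C\int|\vv|^{3/2}\dv\le CV^{1/4}R^{-3/4}.\eqno(6.4)$$
As $S_y$ is a gradient, (5.2) gives $A_3(t)=\int S_y*\bigl(P_{y'}*z(t')-S_{y'}*v_3(t')\bigr)\,dt'$. Since $\int S_1=0$ and $\int|x|^{1/2}|S_1|<\infty$, the kernels $S_y*P_{y'}$ and $S_y*S_{y'}$ have $L^1$ norm at most $C\min(1,(y/y')^{1/2})$. The norm of $a$ in $L^{3/2}(d\mathrm{vol})$ is that of $y^{-1/3}A_3$ in $L^{3/2}(dx\,dt)$, and likewise for $\vv$. The function $e^{-t/3}\min(1,e^{t/2})$ is integrable, so Young's inequality gives the first half of (6.4). H\"older's inequality gives the second.

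Using $|a|\le|\A|$, we deduce that
$$\int_{|\A|\le c}a^2\Bigl(1+\log\frac c{|\A|}\Bigr)\dv\le2c^{1/2}\int|a|^{3/2}\dv=O(R^{-3/4}).$$
By (5.1), $2\int a^2\dv=1$ and $\int\mu^2\dv\le C$. So for all $c'<c$, Lemma 6.1 gives
$$\Xi(\A,c')-\Xi(\A,c)\ge\log\frac c{c'}-2\int_{|\A|\le c}\Bigl(a^2\log\frac c{|\A|}+|a|\mu\Bigr)\dv\ge\log\frac c{c'}-CR^{-3/8}.$$
Let $c'\to0$ and use Lemma 5.3. This gives $\Xi(\A,c)\le-\log c-\kappa-c_0+CR^{-3/8}$. Finally $\ell\le c^2V+\Xi(\A,c)$, and (6.2) finishes the proof.\done

The function $\Lambda$ is locally bounded, and $r=\frac12\log(2V(r)/\pi)+o(1)$ as $r\to\infty$. Maximizing over $V(r)$, we get
$$\sup_r\bigl(\Lambda(r)-\delta^2V(r)\bigr)\le-\log\delta-\kappa-c_0+\omega(\delta),\qquad\text{where }\ \lim_{\delta\to0}\omega(\delta)=0.\eqno(6.5)$$

\begin{stm}{Proposition 6.6} Let $\eps>0$ and let $R$ be sufficiently large in terms of $\eps$. Suppose that $\Omega$ has volume at most $V(R)$, that $0<s\le4/R$, and that an $L^2$ field $\vv$ and an $L^2$ gradient field $g$ satisfy
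$$\A=Jg+\BS(\vv),\qquad \vv=s\,1_\Omega\A .$$
Then $\|\A\|_\Omega^2\le(R-\kappa+\eps)\bigl(\|g\|^2+\|J^*\vv\|^2\bigr)$.
\end{stm}

\pf{Proof} Otherwise, after scaling, there is a sequence of examples with $R\to\infty$ and
$$\|\A\|_\Omega^2=R-\kappa+\eps,\qquad \|g\|^2+\|J^*\vv\|^2\le1,\qquad \|\vv\|^2=O(1/R).$$
The field $\A$ is in $W^{1,2}_{\rm loc}$. So $\vv\in L^6$, and hence $\A$ is continuous. It is divergence-free and tends to zero at infinity. By Proposition 3.4,
$$\A\sim(-\dt w,\ b,\ -uw),\qquad w=K_0(u)g_0+Gq,\qquad b=G(\dt p-uv_3),$$
and by (3.3), $\B\sim(-\dt b,q,-ub)$. The definition of $b$ gives $Q(b)\le\|\vv\|^2$.

Define $\eta$ by $u\eta=p+\dt b$. Then $\vv-\B\sim(u\eta,0,(\dt+1)\eta)$, which is Maxwell's equation $\B=\vv-\nabla h$ with $h=y\eta$. For fixed $\xi$ the function $\eta$ decays at both ends, so $\|\nabla h\|^2=Q(\eta)+\|\eta\|^2$. Thus $h\in W^{1,2}(H^3)$, the fields $\nabla h$ and $\B$ are orthogonal, and
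$$\|\B\|\le\|\vv\|,\qquad \Bigl(\int h^2\dv\Bigr)^{1/2}=\|\eta\|\le\|\nabla h\|\le\|\vv\| .$$

\pf{Step 1: the vertical energy} As $t\to-\infty$ we have $-\dt w\to g_0$ and, by (5.2), $b\to\cR^{-1}J^*\vv$. From (3.1) and $Lw=q$, and from $-\dt b=p-u\eta$, we get
$$\tfrac12\|g\|^2=\|A_3\|^2+\ip{\dt w}q,\qquad \tfrac12\|J^*\vv\|^2=\ip b{-\dt b}=\ip bp+\ip{B_3}\eta .$$
The sum $\ip{\dt w}q+\ip bp$ equals $\im\ip{A_1+iA_2}{v_1+iv_2}$, which is zero because $\vv$ is parallel to $\A$. Therefore
$$2\|A_3\|^2\le1+2\|\vv\|\,\|\eta\|.\eqno(6.7)$$

\pf{Step 2: approximation by a harmonic field} For each $\xi$, subtract from $w$ a multiple of $K_0(u)$ so that the difference $w_1$ vanishes at $u=1$. After a translation in $t$, it satisfies $-w_1''+e^{2t}w_1=q$ and $w_1(0)=0$, and it decays at $+\infty$.

On $t>0$, multiply the equation by $\bar w_1$ and by $e^{2t}\bar w_1$ and integrate. This bounds the $L^2$ norms of $e^{2t}w_1$, $e^tw_1'$ and $w_1''$, and hence also $|w_1'(0)|$, by $C\|q\|_{L^2(dt)}$. On $t<0$, variation of parameters then gives $|w_1|+|w_1'|\le C(1+|t|)^{3/2}\|q\|_{L^2(dt)}$. Integrating over $\xi$, we find that
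$$\A=J\tilde g+\A',\qquad \A'\sim(-\dt w_1,b,-uw_1),\qquad \|A_3'\|^2+Q(\A')\le C\|\vv\|^2\to0 .$$
By (5.1) and (6.7), $\|\tilde g\|\le1+o(1)$, and $Q(\A)$ and $\int\mu^2\dv$ are bounded.

Fix $\delta>0$, and let the bounded set $E=\{|\A|>\delta\}$ have volume $V(r)$. Lemma 3.2 gives $\delta^2V(r)\le(2r/\pi)^2Q(\A)$, so $r$ stays bounded. The same lemma then gives $\|\A'\|_E\to0$. By (6.5),
$$\Xi(\A,\delta)=\|\A\|_E^2-\delta^2V(r)\le-\log\delta-\kappa-c_0+\omega(\delta)+o(1).\eqno(6.8)$$

\pf{Step 3: a better bound for $\eta$} Define $Y\ge0$ by $Y^2=\int_{H^3\setminus\Omega}(|\A|^2-c^2)_+\dv$. Then
$$\|\A\|_\Omega^2\le c^2V+\Xi(\A,c)-Y^2.\eqno(6.9)$$
The function $\chi=(1-c/|\A|)_+$ satisfies $\|(1_\Omega-\chi)\A\|^2\le c^2V+Y^2$ and $|\dvg(\chi\A)|\le\mu$. Since
$$\|\nabla h\|^2=\int\vv\cdot\nabla h\dv=s\int(1_\Omega-\chi)\A\cdot\nabla h\dv-s\int h\dvg(\chi\A)\dv,$$
it follows that
$$\|\eta\|\le\|\nabla h\|\le C(1+Y)/R.\eqno(6.10)$$

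\pf{Step 4: from level $\delta$ to level $c$} For $c<\delta<1$, put $\Phi=\log_+(|\A|/c)-\log_+(|\A|/\delta)$, so that $0\le\Phi\le\log(\delta/c)\le CR$. We have $\B\times\A=-\nabla h\times\A$ and $\curl\e_3=0$, so
$$\int\Phi\,\B\times\A\cdot\e_3\dv=\int h\,\bigl(\Phi\,\B\cdot\e_3+\nabla\Phi\cdot\A\times\e_3\bigr)\dv .$$
Here $|\nabla\Phi\cdot\A\times\e_3|\le|\mathbf d|$. By (6.10), the integral is at most $CR^{-1/2}(1+Y)$. By (6.7) and (6.10), the same is true of $(2\|A_3\|^2-1)\log(\delta/c)$. Subtracting two instances of Lemma 6.1, we obtain
$$\Xi(\A,c)-\Xi(\A,\delta)\le\log\frac\delta c+2\int_{c<|\A|\le\delta}\Bigl(|a|\mu-a^2\log\frac\delta{|\A|}\Bigr)\dv+CR^{-1/2}(1+Y).$$

The integrand is at most $\mu^2\min(1,1/\log(\delta/|\A|))$. Fix an integer $n$, and average over $\delta=e^{-j}$ with $n<j\le2n$. At each point, the sum of these minima over the levels $\delta\ge|\A|$ is at most $2+\log n$. So the average of the integral is at most $C(2+\log n)/n$. Also $CR^{-1/2}(1+Y)-Y^2\le o(1)$. Combining this with (6.9), (6.8) and (6.2), we get
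$$R-\kappa+\eps\le R-\kappa+\max_{n<j\le2n}\omega(e^{-j})+C\,\frac{2+\log n}n+o(1).$$
For large $n$ this is a contradiction as $R\to\infty$.\done

\sect{7. Proof of the asymptotic upper bounds.}

We vary a boundary condition at infinity through an angle $\theta$. The device is a form of Pr\"ufer's angle, and is related to the link between scattering phases and interior eigenvalues found by Eckmann and Pillet (1995).

Let $\eps$, $R$ and $\Omega$ be as in Proposition 6.6, and put $\ell=R-\kappa+\eps$. For $0<\theta<\pi$, let
$$\nu(\theta)=\sup\bigl\{\He(\A)+\cot\theta\,\|J^*\A\|^2\ :\ \A\in L^2(\Omega),\ \|\A\|=1\bigr\}.$$
This function is nonincreasing and locally Lipschitz.

Suppose that $\nu(\theta)>R/4$. Then $\nu(\theta)$ is an eigenvalue of the compact self-adjoint operator $\BS+\cot\theta\,JJ^*$ on $L^2(\Omega)$. Let $\A$ be a unit eigenfield, and put
$$s=1/\nu(\theta),\qquad\vv=s\A,\qquad g=\cot\theta\,J^*\vv .$$
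On $\Omega$ we have $\A=Jg+\BS(\vv)$, so Proposition 6.6 gives $1\le\ell\,s^2\csc^2\theta\,\|J^*\A\|^2$. If $\nu$ is differentiable at $\theta$, then using $\A$ as a trial field for nearby angles shows that $\nu'(\theta)=-\csc^2\theta\,\|J^*\A\|^2$. Hence
$$(1/\nu)'\ge1/\ell\qquad\text{almost everywhere on }\{\nu>R/4\}.$$
This set is an initial segment of $(0,\pi)$. Integrating, we get $\nu(\theta)\le\max(R/4,\ \ell/\theta)$, and the maximum is $\ell/\theta$ when $R$ is large.

At $\theta=\pi/2$ this says that $\He(\vv)\le(2\ell/\pi)\|\vv\|^2$ for all $\vv\in\VF(\Omega)$. A fluid knot is orthogonal to all gradients, so it has $J^*\vv=0$. Letting $\theta\to\pi$ gives $\He(\vv)\le(\ell/\pi)\|\vv\|^2$ on $\FK(\Omega)$. A reflection of $H^3$ reverses the sign of helicity, so the same bounds hold for $|\He(\vv)|$. This proves the upper bounds in Theorem 1.3.

\sect{8. Proof of the asymptotic lower bounds.}

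Take $\theta=\pi/2$ for $\NB$ and $\theta=\pi$ for $\NK$. We fix the following data:
\begin{itemize}\itemsep0pt
\item a real function $f\in C_c^\infty(\R^2)$ such that $g=Df$ has norm 1;
\item a number $M$, and $W=Dw$ for a real $w\in C_c^\infty(\R^2\times[-M,\infty))$;
\item a disk $U\subset\R^2$ outside which $f$ and $w$ vanish, and a smooth real function $\psi$ on $\R^2$.
\end{itemize}
Let $W_0=W(\cdot,-M)$ and $m=\int W_0\bar g\,dx$. This number is real, because both factors are gradients. Write $Q_M$ for the part of $Q$ over $t>-M$.

For large $\ell$, put $\lambda=\theta/\ell$ and
$$Z=\begin{cases}i\lambda W&t\ge-M,\\[2pt] (e^{i\vartheta}-1)g+i\lambda(1-\vartheta/\theta)W_0&t\le-M,\end{cases}\qquad
\vartheta=\theta\min\Bigl(1,\frac{-t-M}{\ell+\psi(x)-M}\Bigr).$$
Let $\vv$ be the curl of the horizontal field with components $Z$, so that $z=i\dt Z$ and $v_3=y\im\bar DZ$.

If $\theta=\pi$, then $\vv$ is weakly divergence-free and vanishes below the graph $t=-\ell-\psi$. If $\theta=\pi/2$, then below this graph $\vv$ is vertical, with norm $O(e^{-\ell})$, and we discard that part. By (3.5) and Lemma 3.2, doing so changes the following computations only by exponentially small amounts. In both cases the support is compact, with volume at most $\frac12e^{2\ell}\int_Ue^{2\psi}dx$.

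\pf{The helicity} Write $Z=\cR(Z_1+iZ_2)$ with $Z_1,Z_2$ real. Then $\vv\sim(-\dt Z_2,\dt Z_1,-uZ_2)$. The first formula in (3.5) and two integrations by parts give
$$\He(\vv)=2\ip{\dt Z_1}{Z_2}=\im\ip Z{\dt Z}+(1-\cos\theta)\sin\theta .$$
The region $t>-M$ contributes nothing to $\im\ip Z{\dt Z}$, since $Z_1=0$ there. The rest contributes
$$\int_U\int_0^\theta\im(\bar Z\,\partial_\vartheta Z)\,d\vartheta\,dx=\int_0^\theta\Bigl(1-\cos\vartheta+2\lambda m\Bigl(1-\frac\vartheta\theta\Bigr)\sin\vartheta\Bigr)d\vartheta .$$
As $\sin\theta\cos\theta=0$, we obtain
$$\He(\vv)=\theta+2\lambda m\Bigl(1-\frac{\sin\theta}\theta\Bigr).$$

\pf{The energy} The region $t>-M$ contributes $\lambda^2Q_M(W)$. Below it, the horizontal energy is
$$\int_U\frac\theta{\ell+\psi-M}\int_0^\theta\Bigl|e^{i\vartheta}g-\frac\lambda\theta W_0\Bigr|^2d\vartheta\,dx
=\lambda\theta-\lambda^2\Bigl(\int\psi|g|^2-M+2m\frac{\sin\theta}\theta\Bigr)+O(\lambda^3).$$
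In the same region $\vartheta\le2\lambda|t+M|$ and $|\nabla_x\vartheta|=O(\lambda^2|t+M|)$. So the vertical energy there is at most $\lambda^2\tau+O(\lambda^4)$, where
$$\tau=Ce^{-2M}\bigl(\|\nabla_xg\|^2+\|\nabla_xW_0\|^2\bigr)$$
and $C$ is absolute. Dividing helicity by energy, we find that as $\ell\to\infty$,
$$\theta\,\frac{\He(\vv)}{\|\vv\|^2}\ge\ell+\int\psi|g|^2\,dx+\bigl(2m-Q_M(W)-M-\tau\bigr)-o(1).\eqno(8.1)$$

\pf{The choice of data} Consider first $W=K_0(u)g=D(K_0(u)f)$. Then $Q_M(W)$ is the integral (5.4). The number $m=\int K_0(u_M)|\hat g|^2\,d\xi$ has the same expansion as $M\to\infty$, and $\tau=O(M^2e^{-2M})$. Cutting off $K_0(u)f$ in $t$ and then in $x$, as in Lemma 3.2, changes these three numbers arbitrarily little. So, given $\eps>0$, we can choose $M$ and $w$ so that the parenthesis in (8.1) exceeds $\log2-\gamma-\cE(g)-\eps$.

Next take $e^{2\psi}=|g|^2+\eps/\operatorname{area}(U)$ and $\ell=R+\frac12\log\pi-\eps$. The support of $\vv$ has volume at most $\frac\pi2e^{2R-2\eps}(1+\eps)$, which is less than $V(R)$ for large $R$. Since $\psi\ge\log|g|$, (8.1) becomes
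$$\theta\,\frac{\He(\vv)}{\|\vv\|^2}\ge R-\cF(g)-2\eps-o(1).$$
Finally, mollify the flux 2-form of $\vv$, and enclose its support in a smooth compact domain of volume less than $V(R)$. When $\theta=\pi$ the result is a fluid knot. Since $\eps$ and $f$ were arbitrary, this gives the lower bounds in Theorem 1.3. Together with section 7 and Proposition 5.5, it completes the proof of that theorem.

Corollary 1.4 follows from Theorems 1.2 and 1.3, since $\kappa>0$ and $|\lambda|\ge1/\NK(R)$. The eigenfields in the example of section 4 show that its coefficient $\pi$ is best possible.

\sect{References}

\begin{description}\itemsep0pt
\item[1957] S. Chandrasekhar and P. C. Kendall, \emph{On force-free magnetic fields}, Astrophys. J. \textbf{126}, 457--460.
\item[1958] L. Woltjer, \emph{A theorem on force-free magnetic fields}, Proc. Nat. Acad. Sci. USA \textbf{44}, 489--491.
\item[1969] H. K. Moffatt, \emph{The degree of knottedness of tangled vortex lines}, J. Fluid Mech. \textbf{35}, 117--129.
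\item[1970] J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris \textbf{270}, A1645--A1648.
\item[1972] T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13}, 135--148.
\item[1981] H. Donnelly, \emph{The differential form spectrum of hyperbolic space}, Manuscripta Math. \textbf{33}, 365--385.
\item[1983] E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118}, 349--374.
\item[1991] M. H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. \textbf{134}, 189--229.
\item[1995] W. Beckner, \emph{Pitt's inequality and the uncertainty principle}, Proc. Amer. Math. Soc. \textbf{123}, 1897--1905.
\item[1995] J.-P. Eckmann and C.-A. Pillet, \emph{Spectral duality for planar billiards}, Comm. Math. Phys. \textbf{170}, 283--313.
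\item[2000a] J. Cantarella, D. DeTurck, H. Gluck and M. Teytel, \emph{Isoperimetric problems for the helicity of vector fields and the Biot--Savart and curl operators}, J. Math. Phys. \textbf{41}, 5615--5641.
\item[2000b] J. Cantarella, D. DeTurck, H. Gluck and M. Teytel, \emph{The spectrum of the curl operator on spherically symmetric domains}, Physics of Plasmas \textbf{7}, 2766--2775.
\item[2008] P. Pansu, \emph{Cohomologie $L^p$ et pincement}, Comment. Math. Helv. \textbf{83}, 327--357.
\item[2013] D. DeTurck and H. Gluck, \emph{Linking, twisting, writhing, and helicity on the 3-sphere and in hyperbolic 3-space}, J. Differential Geom. \textbf{94}, 87--128. Results are numbered here as in arXiv:1009.3561.
\item[2019] A. Baernstein II, \emph{Symmetrization in Analysis}, Cambridge University Press.
\item[2025] W. Gerner, \emph{Non-optimal domains for the helicity maximisation problem}, arXiv:2510.20533.
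\item[2026] G. Wang and M. Zhang, \emph{The sharp curl--Sobolev inequality}, arXiv:2607.23827.
\end{description}

\end{document}
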